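\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{empt}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\M}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathfrak X}\newcommand{\Y}{\mathfrak Y}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fP}{\mathfrak P}\newcommand{\fU}{\mathfrak U}
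\newcommand{\fA}{\mathfrak A}\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}\newcommand{\LL}{\mathbb L}
\newcommand{\RG}{\mathbb R\underline{\Gamma}^{\dagger}}
\newcommand{\loc}[1]{({}^{\dagger}#1)}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Qc}{Qc}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\MIC}{MIC}

\begin{document}

\title{Six operations for arithmetic $\D$-modules\\ by descent from a perfect residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $k$ be any field of characteristic $p>0$. We give a short proof of Caro's theorem that arithmetic $\D$-modules provide a formalism of Grothendieck's six operations over realizable $k$-varieties, with coefficients containing the convergent isocrystals. It rests on a descent theorem for coherence and on a minimality argument.
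\end{abstract}

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of characteristic zero whose residue field $k$ has characteristic $p>0$. Berthelot's arithmetic $\D$-modules \cite{Be02} are meant to be the coefficients of $p$-adic cohomology over $k$. Pullbacks and tensor products do not preserve their coherence. The problem is therefore to find a class of coherent complexes, large enough to be useful, which all the operations preserve.

For perfect $k$, Caro and Tsuzuki \cite{CT12} solved this problem with Frobenius structures, and Caro \cite{Ca18} solved it without them. Caro then treated an arbitrary $k$ in \cite{Ca19}, and obtained stability under the functors $\cH^n$ as well. His proof redevelops the foundations over an imperfect field, and then defines the coefficients as the intersection of a decreasing sequence of classes, in the manner of overholonomicity. This approach has since been used over Laurent series fields \cite{Ca21,Ca26,Li26}. Qin \cite{Qi26} constructs six functors on the much larger category of all solid arithmetic $\D$-modules, which is a different problem from the finiteness question above.

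In this paper we give a simpler proof of the main result of \cite{Ca19}, namely the existence of stable coefficients \cite[11.6.10]{Ca19} and the resulting formalism \cite[12.2--12.3]{Ca19}. These are Theorems \ref{main} and \ref{six} below. There are two ideas. The first is that a quasi-coherent complex is coherent as soon as it becomes so over a perfect residue field. Hence the foundations need not be redone. The second is to take the \emph{smallest} class which contains the convergent isocrystals and is closed under a few operations known to preserve coherence. Minimality shows that this class is stable under the other operations too. Neither overholonomicity nor any iteration is needed. We do not claim that this class equals the one of \cite{Ca19}.

\medskip
The paper is organized as follows. The first section states the published results that we use. As in \cite{Ca19}, Berthelot's general formalism and Virrion's duality are used over any base. Local cohomology, the Berthelot--Kashiwara theorem and Caro's theorem that overcoherence implies holonomicity are quoted for perfect residue fields only. We use no result of \cite{Ca19}, and none of \cite{CT12,Ca18}. In the second section we prove the descent theorem. The closest earlier statement is \cite[8.3.2]{Ca19}, which concerns finite extensions of the base. The perturbation of generators which replaces finiteness here is familiar from rigid geometry.

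In the third section we construct the coefficients. The language of data of coefficients is Caro's, and so is the use of exterior products to reach tensor products \cite[11.5]{Ca19}. The argument by alterations is Berthelot's \cite{Be96b}, in a form close to \cite[11.6.4]{Ca19}. We also recover the existence statement of Caro's axiomatic construction \cite[11.6.6]{Ca19}. In the last section we prove independence of the frame. The t-structure is that of Abe and Caro \cite[1.2]{AC18}, and the reduction to a smooth support goes back to \cite{Ca04}. We get t-exactness from a pointwise criterion modelled on the one for perverse sheaves \cite{BBD}.

\section*{Notation}

Let $\W$ be a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$ and residue field $l$. A \emph{perfectification} is a local homomorphism $\W\to\W^\flat$ of such rings for which $\W^\flat/\pi\W^\flat$ is a perfect closure of $l$. We fix one for $\V$. Following \cite[11.1.1]{Ca19}, we work over pairs $(\W,\W^\flat)$ equipped with compatible local homomorphisms $\V\to\W$ and $\V^\flat\to\W^\flat$. We call such a pair a \emph{base}, and denote it by $\W$. A morphism of bases is a compatible pair of local homomorphisms under $(\V,\V^\flat)$. It is \emph{special} if it is finite and is the identity on $\W^\flat$. A base is \emph{perfect} if $\W=\W^\flat$.

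All formal schemes are smooth, separated and quasi-compact over a base. The special fiber of $\X$ is $X$, and $d_X$ is its dimension. A subvariety is a locally closed subset. Divisors may be empty.

\section{Preliminaries on inductive systems of arithmetic $\D$-modules}

\subsection{Over an arbitrary base}

\begin{empt}[Categories]\label{cat}
We write $\Qc(\X)$ and $\Coh(\X)$ for the triangulated categories $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\hD_\X^{(\bullet)})$ and $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{coh}}(\hD_\X^{(\bullet)})$ of \cite[4.2]{Be02}. An object of $\Qc(\X)$ is a bounded complex $\E=\E^{(\bullet)}$ of $\hD_\X^{(\bullet)}$-modules such that each $\E^{(m)}$ is quasi-coherent. This means that $\E^{(m)}$ is derived complete and that its derived reduction modulo $\pi$ has quasi-coherent cohomology. We have
\begin{equation}\label{hom}
\Hom(\E,\F)=\varinjlim_{\lambda,\chi}\Hom_{D(\hD_\X^{(\bullet)})}(\E,\lambda^*\chi^*\F).
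\end{equation}
Here $\lambda\geq\mathrm{id}$ and $\chi$ are increasing maps $\N\to\N$. The functor $\lambda^*$ reindexes the system, and $\chi^*$ multiplies the transition map from level $m$ to level $m'$ by $p^{\chi(m')-\chi(m)}$. In particular, a system is zero if each $\cH^n(\E^{(m)})$ is killed by a power of $p$.

An object is coherent if it is isomorphic to a system $\cG$ in which $\cG^{(m)}\in D^{\mathrm b}_{\mathrm{coh}}(\hD_\X^{(\lambda(m))})$ is obtained from $\cG^{(0)}$ by extension of scalars. Tensoring with $\Q$ and passing to the limit gives an equivalence $\varinjlim\colon\Coh(\X)\cong D^{\mathrm b}_{\mathrm{coh}}(\D^\dagger_{\X,\Q})$ \cite[4.2.4]{Be02}. From it $\Coh(\X)$ gets a t-structure, a notion of support, and a dual functor $\DD$ satisfying biduality \cite{Vi00}. Objects of the heart are called coherent modules. Coherent complexes over $\hD_\X^{(m)}$ or $\D^\dagger_{\X,\Q}$ are perfect \cite[4.4]{Be00}. We use freely the noetherianity and flatness theorems and the theorems A and B of \cite[3]{Be96a}.
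\end{empt}

\begin{empt}[Operations]\label{op}
For $f\colon\X'\to\X$ we have transitive functors $f_+$ and $f^!=\LL f^*[d_{X'}-d_X]$ on $\Qc$. We write $\otimes$ for the completed derived tensor product over $\cO_\X$, which commutes with $\LL f^*$, and we put $\E\boxtimes\F=\LL p_1^*\E\otimes\LL p_2^*\F$. All these functors commute with the base change $\E\mapsto\E_{\W'}=\W'\widehat\otimes^{\LL}_\W\E$ \cite[2.2--2.4, 4.3]{Be02}.

If $f$ is proper, then $f_+$ preserves coherence \cite[4.3]{Be02}, and Virrion \cite[IV]{Vi04} gives functorial isomorphisms
\begin{equation}\label{vir}
\DD f_+\E'\cong f_+\DD\E',\qquad \Hom(f_+\E',\E)\cong\Hom(\E',f^!\E)
\end{equation}
for $\E'$, $\E$ and $f^!\E$ coherent. They are compatible with restriction to open subsets of $\X$.

To a divisor $H$ of $X$ is attached $\widehat\B^{(\bullet)}_\X(H)\in\Qc(\X)$. If $h$ lifts a local equation of $H$, its term of level $m$ is the completion of $\cO_\X[t]/(h^{p^{m+1}}t-p)$ \cite[4.2]{Be96a}. It commutes with base change. It depends only on the support of $H$, because the systems attached to $H\leq H'\leq p^aH$ are interleaved.
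\end{empt}

\begin{lem}\label{box}
Base change and $\boxtimes$ preserve coherence. On coherent complexes they are t-exact and commute with $\DD$.
\end{lem}

\begin{proof}
On coherent complexes they are given by extension of scalars, applied respectively to the inverse image of $\E$ and to $p_1^{-1}\E\otimes^{\LL}_\W p_2^{-1}\F$ (see \cite[4.3.5]{Be02}). The dual of a perfect complex commutes with extension of scalars and with this tensor product. It remains to see that modules go to modules. By \ref{cat} we may discard torsion, so a coherent module is represented by a system of $p$-torsion free modules. The base change, or exterior product, of such systems reduces modulo $\pi$ to a module, since $l$ is a field. By completeness and the Mittag-Leffler criterion it is itself a module.
\end{proof}

\begin{empt}[Isocrystals]
An \emph{isocrystal} on $\X$ will mean a $\D^\dagger_{\X,\Q}$-module $\cN$ which is $\cO_{\X,\Q}$-coherent. These are the convergent isocrystals on $X$ \cite[4.1.4]{Be96a}. We recall from \cite[3.1]{Be90} that $\cN$ is $\D^\dagger_{\X,\Q}$-coherent and $\cO_{\X,\Q}$-flat, and that $\hD^{(m)}_{\X,\Q}\otimes_{\hD^{(0)}_{\X,\Q}}\cN\cong\cN$. For each $m$ it has an $\cO_\X$-coherent lattice stable under $\hD^{(m)}_\X$. Moreover, any $\cO_\X$-coherent $\hD_\X^{(m)}$-module is $\hD_\X^{(m)}$-coherent.
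\end{empt}

\begin{lem}\label{isoc}
Viewed in $\Qc$, isocrystals are stable under $\LL f^*$, $\otimes$ and base change.
\end{lem}

\begin{proof}
Call $\cG\in\Qc(\X)$ a model of $\cN$ if each $\cG^{(m)}$ has $\cO_\X$-coherent cohomology and $\cG_\Q$ is the constant system $\cN$. The lattices above, rescaled so as to be nested, form a model. For any model, the cone of $\hD^{(\bullet)}_\X\otimes^{\LL}_{\hD^{(0)}_\X}\cG^{(0)}\to\cG$ has coherent torsion cohomology at each level, so it is zero. Thus every model is coherent and represents $\cN$. By $\cO_{\X,\Q}$-flatness, the three operations take models to models.
\end{proof}

\subsection{Over a perfect base}

\begin{empt}\label{perf}
Over a perfect base we use the following results.
\begin{itemize}
\item[(P1)] \emph{Local cohomology} (\cite[2.2]{Ca04}, \cite[3.2.1]{Ca07}, \cite[4--5]{Ca16a}). Each subvariety $Y$ of $X$ defines an exact endofunctor $\RG_Y$ of $\Qc(\X)$, with $\RG_X=\mathrm{id}$, $\RG_\emptyset=0$ and
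\begin{gather*}
\RG_Y\RG_{Y'}\cong\RG_{Y\cap Y'},\qquad \RG_Y(\E\otimes\F)\cong\RG_Y\E\otimes\F,\\
f^!\RG_Y\cong\RG_{f^{-1}Y}f^!,\qquad \RG_Yf_+\cong f_+\RG_{f^{-1}Y}.
\end{gather*}
For $Z$ closed, put $\loc Z=\RG_{X\setminus Z}$. There is a triangle $\RG_Z\E\to\E\to\loc Z\E\to$, and $\Hom(\RG_Z\E,\loc Z\F)=0$. A coherent $\E$ is supported on $Z$ if and only if $\loc Z\E=0$. For a divisor $H$ we have $\loc H\E=\widehat\B_\X^{(\bullet)}(H)\otimes\E$. The functors $\RG_Y$ are built from the $\loc H$, so they commute with base change.

\item[(P2)] \emph{Berthelot--Kashiwara} \cite[5.3]{Ca16a}. For a closed immersion $u\colon\fZ\to\X$ we have $u_+u^!\cong\RG_Z$. The functors $u_+$ and $u^!$ are t-exact quasi-inverse equivalences between $\Coh(\fZ)$ and the coherent complexes on $\X$ supported on $Z$.

\item[(P3)] \emph{Formulas.} We have $f_+\E'\otimes\E\cong f_+(\E'\otimes\LL f^*\E)$ \cite[2.1.4]{Ca04} and $(f\times g)_+(\E'\boxtimes\F')\cong f_+\E'\boxtimes g_+\F'$ \cite[4]{Ab14}. For an isocrystal $\cN$, the complex $\DD\cN$ is the dual isocrystal \cite{Ca05}.

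\item[(P4)] \emph{Localization} (\cite[4.3]{Be96a}, \cite[3.5]{Ca16a}). Let $\E$ be coherent and $H$ a divisor. Then $\varinjlim\loc H\E$ is obtained from $\E$ by the flat extension $\D^\dagger_{\X,\Q}\to\D^\dagger_\X\loc H_\Q$. If this limit is $\D^\dagger_{\X,\Q}$-coherent, then $\loc H\E\in\Coh(\X)$.

\item[(P5)] \emph{Holonomicity} \cite[3.3.5]{Ca16b}. Let $\M$ be a coherent module. Suppose that $\loc Hf^!\M_{\W'}$ is coherent for every perfect base change $\W\to\W'$, every smooth $f$ and every divisor $H$. Then $\DD\M$ is a module.
\end{itemize}
\end{empt}

\section{Descent along a perfectification}

\subsection{Descent of coherence}

\begin{lem}\label{local}
An object $\E$ of $\Qc(\X)$ is coherent if it is a direct summand of a coherent object, or if it is locally coherent.
\end{lem}

\begin{proof}
Idempotents split in a triangulated category with a bounded t-structure \cite{LC07}. This gives the first case. In the second, choose $\F\in\Coh(\X)$ with $\varinjlim\F\cong\varinjlim\E$. The maps
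\[
\Hom(\F|\fU,\E[n]|\fU)\to\Hom(\varinjlim\F|\fU,\varinjlim\E[n]|\fU)
\]
are bijective whenever $\E|\fU$ is coherent. Both sides have Mayer--Vietoris sequences, the left one by \eqref{hom}. So the maps are bijective for $\fU=\X$. We obtain $\F\to\E$ whose cone $\cC$ is locally zero. By Mayer--Vietoris again, $\Hom(\cC,\cC)=0$.
\end{proof}

\begin{empt}\label{basis}
Write $\X^\flat$ and $\E^\flat$ for the base changes to $\W^\flat$. The formal schemes $\X$ and $\X^\flat$ have the same topological space. Lift an $l$-basis of $\W^\flat/\pi\W^\flat$ to a family $(c_i)_{i\in I}$ with $c_0=1$. Then $\W^\flat$ is the completion of $\bigoplus_I\W c_i$. Let $\E$ be a quasi-coherent complex of level $m$, or a system of such. Viewed on $\X$, the complex $\E^\flat$ is the derived completion of $\bigoplus_I\E$. So there are natural maps
\[
c\colon\textstyle\bigoplus_I\E\to\E^\flat,\qquad r_i\colon\E^\flat\to\E
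\]
such that $r_ic$ is the $i$th projection and $p$ acts invertibly on the cone of $c$.
\end{empt}

\begin{lem}\label{dense}
Let $\F$ be a coherent and $\E$ a quasi-coherent bounded complex of $\hD_\X^{(m)}$-modules, and let $a\in\N$. Every morphism $\F^\flat\to\E^\flat$ has the form $\sum c_i\alpha_i^\flat+p^a\theta$, where the sum is finite, $\alpha_i\colon\F\to\E$ and $\theta\colon\F^\flat\to\E^\flat$.
\end{lem}

\begin{proof}
Put $h^n=\Hom_{\hD_\X^{(m)}}(\F,-[n])$, so that $\Hom(\F^\flat,\E^\flat)=h^0(\E^\flat)$. Since $\F$ is perfect and $X$ is noetherian, $h^n(\bigoplus_I\E)=\bigoplus_Ih^n(\E)$. The $r_i$ then show that every $h^n(c)$ is injective. So the cokernel of $h^0(c)$ is $h^0$ of the cone of $c$, which is $p$-divisible.
\end{proof}

\begin{thm}[Descent]\label{descent}\leavevmode
\begin{enumerate}
\item The functor $\E\mapsto\E^\flat$ is faithful on $\Qc(\X)$. In particular it detects zero objects and isomorphisms.
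\item If $\E\in\Qc(\X)$ and $\E^\flat$ is coherent, then $\E$ is coherent.
\item If $\E,\F\in\Coh(\X)$ and $\E^\flat\cong\F^\flat$, then $\E$ is a direct summand of some $\F^r$.
\end{enumerate}
\end{thm}

Part 3 is a variant of the Noether--Deuring theorem. It is needed only for Corollary \ref{axiom}.

\begin{proof}
1) By \ref{basis}, $r_0$ is a functorial retraction of $\E\to\E^\flat$.

2) By \ref{local} we may suppose $\X$ affine. Put $D_m=\Gamma(\X^\flat,\hD^{(m)}_{\X^\flat})$ and $D=\varinjlim D_{m,\Q}$.

a) Fix $n$. By theorems A and B,
\[
M:=\varinjlim_m H^n(\X,\E^{(m)\flat})_\Q=\Gamma(\X^\flat,\cH^n\E^\flat)
\]
is a finitely generated $D$-module. We claim that finitely many classes in some $H^n(\X,\E^{(m)})$ generate it.

Choose $m$ such that the image $M_m$ of $H^n(\X,\E^{(m)\flat})$ in $M$ contains generators $e_1,\dots,e_r$. Choose an isomorphism from $\E^\flat$ to a system $\cG$ as in \ref{cat}. By \eqref{hom}, the map $H^n(\X,\E^{(m)\flat})\to M$ factors, up to a power of $p$, through some $H^n(\X^\flat,\cG^{(j)})$. This is a finitely generated $D_{\lambda(j)}$-module. Expressing the images of its generators in terms of the $e_s$, we find $m'$ and $a$ with
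\[
p^aM_m\subset D_{m'}e_1+\dots+D_{m'}e_r .
\]
By \ref{dense} for $\F=\hD_\X^{(m)}[-n]$, we can write $e_s=e'_s+p^{a+1}x_s$, where $x_s\in M_m$ and $e'_s$ is a $\W^\flat$-linear combination of classes from $H^n(\X,\E^{(m)})$. Thus $e'=(1-pA)e$ for a matrix $A$ over $D_{m'}$. As $D_{m'}$ is $p$-adically complete, $1-pA$ is invertible. So the $e'_s$ generate $M$, which proves the claim.

b) A class in $H^n(\X,\E^{(m)})$ defines a morphism $\hD_\X^{(\bullet)}[-n]\to\E^{(\bullet+m)}\cong\E$. Suppose that $\E^\flat$ lies in degrees $\leq n$. By a), there is a morphism $(\hD_\X^{(\bullet)})^{r'}[-n]\to\E$ whose base change is surjective on $\cH^n$. Its cone $\E_1$ has $\E_1^\flat$ coherent and in degrees $\leq n-1$. Repeating this, we get triangles
\[
\F_j\to\E\to\E_j\to
\]
with $\F_j$ coherent, and with $\E_j^\flat$ coherent and in degrees $\leq n-j$. Since $\E^\flat$ is perfect and $X$ has finite dimension, $\Hom(\E^\flat,\E_j^\flat)=0$ for large $j$. By 1), the map $\E\to\E_j$ is then zero. So $\E$ is a direct summand of $\F_j$, and we conclude by \ref{local}.

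3) Morphisms between coherent complexes are defined at a finite level, up to a power of $p$. So $\E$ and $\F$ come from complexes $\E_m,\F_m\in D^{\mathrm b}_{\mathrm{coh}}(\hD_\X^{(m)})$ admitting maps $\varphi\colon\F_m^\flat\to\E_m^\flat$ and $\psi\colon\E_m^\flat\to\F_m^\flat$ with $\varphi\psi=p^a$. Write $\varphi=\sum c_i\alpha_i^\flat+p^{a+1}\theta$. Then $\sum c_i\alpha_i^\flat\psi=p^a(1-p\theta\psi)$, and $1-p\theta\psi$ is invertible because it is the identity modulo $\pi$. Hence $\alpha=(\alpha_i)\colon\F^r\to\E$ becomes a split epimorphism over $\W^\flat$. By 1), the map from $\E$ to the cone of $\alpha$ is zero, so $\alpha$ splits.
\end{proof}

\subsection{Local cohomological functors and pushforwards}

\begin{prop}\label{gamma}
Over every base there are functors $\RG_Y$ with the properties listed in (P1).
\end{prop}

\begin{proof}
1) Let $Z$ be closed in $X$. Call $\E\in\Qc(\X)$ \emph{$Z$-torsion} if $\loc Z\E^\flat=0$, and \emph{$Z$-local} if $\RG_Z\E^\flat=0$. By faithfulness, every map from a $Z$-torsion object to a $Z$-local one is zero.

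Every $\E$ is an extension of a $Z$-local object by a $Z$-torsion one. To see this, we may suppose $X$ connected and $Z\neq X$. The complement of a nonempty affine open subset of $X$ is a divisor, so $Z$ is an intersection of divisors $H_1,\dots,H_r$. Put $\E_0=\E$, and let $\E_i$ be the fiber of $\E_{i-1}\to\widehat\B^{(\bullet)}_\X(H_i)\otimes\E_{i-1}$. By (P1), $\E_r$ is $Z$-torsion and the cone of $\E_r\to\E$ is $Z$-local. By \cite[1.1.9]{BBD}, such a triangle is unique and functorial. It defines $\RG_Z$ and $\loc Z$, and uniqueness gives $\RG_Z\RG_{Z'}\cong\RG_{Z\cap Z'}$ and $\loc Z\loc{Z'}\cong\loc{Z\cup Z'}$.

2) By uniqueness again, an exact functor which preserves torsion objects and local objects commutes canonically with these triangles. Both conditions are tested over $\W^\flat$. So (P1) shows that this applies to $f^!$, $f_+$, $-\otimes\F$, $\RG_{Z'}$, $\loc{Z'}$ and base change. The assertion on supports holds because $\E$ and $\E^\flat$ have the same support.

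3) For $Y=Z_1\setminus Z_2$ with $Z_1,Z_2$ closed, put $\RG_Y=\RG_{Z_1}\loc{Z_2}$. Let $\partial Y=\overline Y\setminus Y$. The natural maps $\RG_{\overline Y}\loc{\partial Y}\to\RG_{\overline Y}\loc{Z_2}\to\RG_{Z_1}\loc{Z_2}$ are isomorphisms, since their cones vanish over $\W^\flat$. So $\RG_Y$ depends only on $Y$, and its properties follow from 1) and 2).
\end{proof}

By construction these are the functors of \cite[9]{Ca19}. We now use their formulas without further mention.

\begin{lem}\label{ovc}
Let $\E\in\Qc(\X)$.
\begin{enumerate}
\item Every $\RG_Y\E$ lies in the thick subcategory generated by the $\loc H\E$, for $H$ a divisor.
\item Suppose that all the $\loc H\E$ are coherent. Then the same holds for each $\cH^n\E$, and $(\loc H\cH^n\E)^\flat\cong(\cH^n\loc H\E)^\flat$. On such complexes, $\RG_Z$ is left t-exact for $Z$ closed.
\end{enumerate}
\end{lem}

\begin{proof}
The subcategory in 1) is stable under all the $\loc H$, hence under all the $\RG_Y$ by their construction. The first assertion of 2) holds over $\W^\flat$ by (P4), and coherence descends by \ref{descent}. So $\loc H$ is t-exact on these complexes. Hence $\RG_H$ is left t-exact, and so is any composite of such functors.
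\end{proof}

\begin{empt}
A morphism $g\colon\X'\to\X$ is \emph{realizable} if $g=hjv$, where $v$ is a closed immersion, $j$ is an open immersion and $h$ is proper. We call $\X'$ realizable if its structural morphism is. In that case every morphism with source $\X'$ is realizable, as one sees using its graph.
\end{empt}

\begin{lem}\label{push}
Let $g\colon\X'\to\X$ be realizable, and let $\E'\in\Coh(\X')$ have proper support over $X$. Then $g_+\E'$ is coherent. The isomorphisms \eqref{vir} hold for $g$, provided that all the extraordinary pullbacks of $\E$ are coherent.
\end{lem}

\begin{proof}
The support $S$ of $\E'$ is closed in the source of $h$. The complex $j_+v_+\E'$ equals $v_+\E'$ on the source of $j$, and vanishes outside $S$. By \ref{local} it is coherent, and it is the extension by zero of $v_+\E'$. So \eqref{vir} is clear for $j$. It is known for the proper maps $v$ and $h$.
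\end{proof}

\section{Construction of stable data of coefficients}

\subsection{Saturated data}

\begin{dfn}
A \emph{data of coefficients} $\fC$ consists of a strictly full subcategory $\fC(\X)$ of $\Coh(\X)$ for every base and every $\X$ over it. We call $\fC$ \emph{saturated} if it has the following properties.
\begin{itemize}
\item[(S1)] Each $\fC(\X)$ is triangulated and stable under direct summands.
\item[(S2)] It is local: given an open covering of $\X$, an object of $\Qc(\X)$ lies in $\fC$ if and only if all its restrictions do.
\item[(S3)] It is stable under pushforwards: $g_+\E\in\fC$ if $g$ is realizable and $\E\in\fC$ has proper support over the target.
\item[(S4)] If $u\colon\fZ\to\X$ is a closed immersion and $\E\in\fC(\X)$ is supported on $Z$, then $u^!\E\in\fC$.
\item[(S5)] It is stable under the functors $\cH^n$.
\item[(S6)] It is stable under special descent: if $\E$ is coherent and $\E_{\W_1}\in\fC$ for a special morphism $\W\to\W_1$, then $\E\in\fC$.
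\end{itemize}
The data $\Coh$ is saturated. Indeed, (S1) and (S2) follow from \ref{local}, (S3) from \ref{push}, and (S4) from (P2) and \ref{descent}. Intersections of saturated data are saturated. So every data $\fD$ is contained in a smallest saturated one, which we denote by $\langle\fD\rangle$.

We make the same definitions with perfect bases only. Special morphisms are then identities.
\end{dfn}

\begin{thm}\label{min}
Work either over all bases or over perfect bases. Let $\fD$ be a data which contains the $\cO_\X$ and is stable under the $\cH^n$ and under special base change. Suppose that $T=\langle\fD\rangle$ contains
\[
\E_{\W'},\qquad \E\boxtimes\F,\qquad \loc H\E,\qquad \DD\E
\]
for all $\E,\F\in\fD$, all morphisms of bases $\W\to\W'$ and all divisors $H$. Then $T$ is stable under base change, local cohomological functors, extraordinary pullbacks, tensor products and duals.
\end{thm}

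\begin{proof}
In steps 1), 2), 3) and 5) we define a data $\fN\subset T$ and check that it is saturated. If it contains $\fD$, it then equals $T$. Properties (S1) and (S2) will always be clear, since the functors involved are exact and commute with restriction. Let $g$ and $u$ be as in (S3) and (S4), and let $\E\in\fN$. For coherent complexes, write $\F\approx\F'$ if $\F^\flat\cong\F'^\flat$. By \ref{descent}.3, one of the two lies in $T$ if the other does. Over a perfect base, $\approx$ just means $\cong$.

\smallskip
1) \emph{Base change.} Let $\fN$ consist of the $\E\in T$ all of whose base changes lie in $T$. Base change commutes with $g_+$, $u^!$ and $\cH^n$, which gives (S3)--(S5). For (S6), let $\W\to\W_1$ be special and $\W\to\W'$ be arbitrary. Let $\W'_1$ be the ring of integers of the field generated by $\W'$ and $\W_1$ inside the fraction field of $\W'^\flat$. Then $\W'\to\W_1'$ is special. If $\F_{\W_1}\in\fN$, then $\F_{\W'_1}\in T$, and so $\F_{\W'}\in T$.

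\smallskip
2) \emph{Exterior products.} Let $\fA$ be a data consisting of modules and stable under special base change. Let $\fN$ consist of the $\E\in T$ such that $\E\boxtimes\F\in T$ for all $\F\in\fA$ over the same base. By (P3) and \ref{box},
\[
g_+\E\boxtimes\F\approx(g\times1)_+(\E\boxtimes\F),\quad
u^!\E\boxtimes\F\cong(u\times1)^!(\E\boxtimes\F),\quad
\cH^n\E\boxtimes\F\cong\cH^n(\E\boxtimes\F).
\]
This gives (S3)--(S5), and (S6) follows from the hypothesis on $\fA$. Taking for $\fA$ the modules of $\fD$, we get $T\boxtimes\fD\subset T$ by devissage. By symmetry, $\fN$ therefore contains $\fD$ when $\fA$ consists of the modules of $T$. This choice of $\fA$ is allowed by 1). Hence $T\boxtimes T\subset T$.

\smallskip
3) \emph{Local cohomology.} Let $\fN$ consist of the $\E\in T$ such that $\RG_Y\E\in T$ for all $Y$. By \ref{ovc}.1 it suffices to test the $\loc H\E$, so $\fD\subset\fN$. The functor $\RG_Y$ does not increase supports, and
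\[
\RG_Yg_+\E\cong g_+\RG_{g^{-1}Y}\E,\qquad
\RG_Yu^!\E\cong u^!\RG_Y\E,\qquad
\loc H\cH^n\E\approx\cH^n\loc H\E,
\]
the last by \ref{ovc}.2. This gives (S3)--(S5). If $\F_{\W_1}\in\fN$ with $\W\to\W_1$ special, then $\RG_Y\F$ is coherent by \ref{descent}, and its base change to $\W_1$ lies in $T$. This gives (S6).

\smallskip
4) \emph{Pullbacks and tensor products.} Let $f\colon\Y\to\X$ have graph $\gamma$, and let $\delta$ be the diagonal of $\X$. For $\E,\F\in T(\X)$ we have
\[
f^!\E\cong\gamma^!\RG_{\gamma(Y)}(\cO_\Y\boxtimes\E)[d_Y],\qquad
\E\otimes\F\cong\delta^!(\E\boxtimes\F)[d_X].
\]
The first lies in $T$ by 2), 3) and (S4). Hence so does the second.

\smallskip
5) \emph{Duals.} By 1), 3) and 4), we may apply (P5) to $\M^\flat$ for every module $\M\in T$. So $\DD\M$ is a module. Consequently $\DD\cH^n\E\cong\cH^{-n}\DD\E$ for all $\E\in T$. Let $\fN$ consist of the $\E\in T$ such that $\DD\E\in T$. We have just obtained (S5). As $\DD$ preserves supports, (S3) follows from \ref{push}. Property (S6) follows from \ref{box}. Finally, (S4) follows from
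\[
\DD u^!\E\approx u^!u_+\DD u^!\E\cong u^!\DD u_+u^!\E\approx u^!\DD\E .\qedhere
\]
\end{proof}

The hypotheses of the next statement are among those of \cite[11.6.6]{Ca19}.

\begin{cor}\label{axiom}
Let $\fD\subset\fC$ be data over all bases, with $\fC$ saturated. Suppose that $\fD$ contains the $\widehat\B^{(\bullet)}_\X(H)$ and is stable under the $\cH^n$ and special base change. Suppose that its triangulated hull is stable under base change, extraordinary pullbacks and tensor products. Suppose finally that every data containing $\fD$ and satisfying (S1), (S3) and (S6) contains the duals of the objects of $\fD$. Then $\langle\fD\rangle$ lies between $\fD$ and $\fC$, and has all the stability properties of \ref{min}.
\end{cor}

\begin{proof}
The functors $\boxtimes$ and $\loc H$ are built from pullbacks and tensor products, so \ref{min} applies.
\end{proof}

\subsection{Convergent isocrystals with poles along a divisor}

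\begin{empt}\label{mic}
Let $Z$ be a smooth closed subscheme of $X$. Let $\MIC(Z,\X)$ consist of the coherent modules $\E$ supported on $Z$ such that, locally on $\X$, the complex $u^!\E$ is an isocrystal for some smooth lifting $u\colon\fZ\to\X$ of $Z\subset X$. Let $\fM(\X)$ be the union of these categories as $Z$ varies. The data $\fM$ is stable under base change by \ref{isoc}.

In the rest of this subsection the base is perfect. By (P2), the objects of $\MIC(Z,\X)$ are then the complexes locally of the form $u_+\cN$, with $\cN$ an isocrystal. By \ref{isoc}, (P3) and \eqref{vir}, the data $\fM$ is stable under $\boxtimes$ and $\DD$. If $S\subset Z$ is smooth, closed and connected, then $\RG_S\E$ is a shift of an object of $\MIC(S,\X)$. Indeed, it is locally $u_+v_+v^!\cN$, where $v$ lifts $S\subset Z$.

For $Z$ connected of codimension $c$, put $\cO_{Z|\X}=\RG_Z\cO_\X[c]$. It is locally $u_+\cO_\fZ$. The horizontal sections of $\cO_{\fZ,\Q}$ are the constants, so $\mathcal End(\cO_{Z|\X})$ is a locally constant sheaf of fields on $Z$. It is constant because $Z$ is irreducible. Since $\DD\cO_{Z|\X}$ is locally isomorphic to $\cO_{Z|\X}$, the sheaf $\mathcal Hom(\cO_{Z|\X},\DD\cO_{Z|\X})$ is constant as well. Any nonzero global section of it is an isomorphism. Thus $\cO_{Z|\X}$ is self-dual.
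\end{empt}

\begin{lem}\label{split}
Let $Z\subset X$ be smooth, closed and connected. Let $q\colon\X'=\X\times\widehat\PP^n\to\X$ be the projection. Let $Z'\subset Z\times\PP^n$ be smooth, closed, connected and generically finite \'etale over $Z$. Then $\cO_{Z|\X}$ is a direct summand of $\A=q_+\cO_{Z'|\X'}$.
\end{lem}

\begin{proof}
We have $\RG_{Z'}q^!\cO_{Z|\X}=\cO_{Z'|\X'}$. So adjunction gives $\Hom(\A,\cO_{Z|\X})=\End(\cO_{Z'|\X'})$. By \ref{mic}, this group is unchanged when $\X$ is replaced by an open subset meeting $Z$. The same holds for $\Hom(\cO_{Z|\X},\A)$, since both objects are self-dual, and for $\End(\cO_{Z|\X})$. It is therefore enough to find a splitting over one such open subset.

We may thus suppose that $Z$ is affine and lifts to $u\colon\fZ\to\X$, and that $Z'\to Z$ lifts to a finite \'etale map $\phi\colon\fZ'\to\fZ$. Lifting $Z'\to\PP^n$, we get a closed immersion $u'\colon\fZ'\to\X'$ with $qu'=u\phi$. Then $\A=u_+\phi_*\cO_{\fZ'}$, and the trace of $\phi$ divided by its degree gives the splitting.
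\end{proof}

\begin{prop}\label{poles}
Over perfect bases, $\langle\fM\rangle$ contains $\loc H\E$ for every $\E\in\MIC(Z,\X)$ and every divisor $H$ of $X$.
\end{prop}

\begin{proof}
We may suppose $Z$ connected and not contained in $H$. By de Jong's theorem \cite[4.1]{dJ96}, there is $Z'$ as in \ref{split} on which the inverse image $H'$ of $H$ is a strict normal crossing divisor. Tensor the splitting of \ref{split} with $\loc H\E$. The projection formula shows that $\loc H\E$ is a direct summand of $q_+\RG_{Z'\setminus H'}q^!\E$.

By the localization triangles, $\RG_{Z'\setminus H'}q^!\E$ lies in the triangulated category generated by the $\RG_Sq^!\E$, where $S$ is $Z'$ or a component of an intersection of components of $H'$. These $S$ are smooth, and $q^!\E[-n]=\E\boxtimes\cO$ lies in $\MIC(Z\times\PP^n,\X')$. So each $\RG_Sq^!\E$ is a shift of an object of $\fM$ by \ref{mic}. We conclude by (S1) and (S3).
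\end{proof}

\subsection{Existence over an arbitrary base}

\begin{thm}\label{main}
There is a data of coefficients $T$ over all bases with the following properties.
\begin{enumerate}
\item It contains $\loc H\E$ for every $\E\in\MIC(Z,\X)$ and every divisor $H$ of $Z$.
\item It is local, and stable under devissages, direct summands, cohomology, base change and special descent of the base.
\item It is stable under local cohomological functors, pushforwards, extraordinary pullbacks, tensor products and duals.
\end{enumerate}
\end{thm}

\begin{proof}
Over perfect bases, put $T_{\mathrm{perf}}=\langle\fM\rangle$. By \ref{mic} and \ref{poles}, Theorem \ref{min} applies. So $T_{\mathrm{perf}}$ satisfies 2) and 3). Over any base, put
\[
T(\X)=\{\E\in\Qc(\X)\ :\ \E^\flat\in T_{\mathrm{perf}}(\X^\flat)\}.
\]
Its objects are coherent by \ref{descent}. The functor $\E\mapsto\E^\flat$ is exact and preserves supports. It commutes with restriction, base change, $\cH^n$, $\RG_Y$, $f_+$, $f^!$, $\otimes$ and $\DD$ (see \ref{op}, \ref{box} and \ref{gamma}). So $T$ inherits the corresponding properties. Special descent holds because a special base change does not alter $\E^\flat$. Finally $T$ contains $\fM$, so 1) follows from 3).
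\end{proof}

\section{The six operations over couples and realizable varieties}

Fix a base $\W$. Let $\fC$ be a data stable under devissages, pushforwards, extraordinary pullbacks and local cohomological functors.

\subsection{Coefficients over a frame}

\begin{empt}\label{frame}
A \emph{frame} $(Y,X,\fP)$ consists of a realizable $\fP$, a closed subscheme $X$ of $P$ and an open subscheme $Y$ of $X$. A morphism of frames is a compatible triple $(b,a,f)$. Let $\fC(Y,\fP)$ be the category of those $\E\in\fC(\fP)$ for which $\E\cong\RG_Y\E$. Equivalently, $\E$ is supported on $\overline Y$ and is $\partial Y$-local, where $\partial Y=\overline Y\setminus Y$.

Put $\fP^\circ=\fP\setminus\partial Y$. An object of $\fC(Y,\fP)$ vanishing on $\fP^\circ$ is both $\partial Y$-torsion and $\partial Y$-local, hence zero. Write $\E\leq0$ or $\E\geq0$ when this holds for $\E|\fP^\circ$. If $\fC$ is stable under cohomology, this defines a t-structure. Indeed, we have functorial triangles
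\[
\loc{\partial Y}\tau_{\leq0}\E\to\E\to\loc{\partial Y}\tau_{\geq1}\E\to .
\]
The first term is $\E$ if $\E\leq0$ and is zero if $\E\geq1$, which gives the orthogonality.
\end{empt}

\begin{lem}\label{depth}
For $\E\in\fC(Y,\fP)$ and $y\in Y$, put $\delta_y(\E)=\inf\{n:\cH^n(\RG_{\overline{\{y\}}}\E)_y\neq0\}$. Then
\[
\inf_{y\in Y}\delta_y(\E)=\inf\{n:\cH^n(\E|\fP^\circ)\neq0\}.
\]
In particular, $\E=0$ if $\delta_y(\E)=+\infty$ for all $y$.
\end{lem}

\begin{proof}
Let $n$ be the right-hand side. By \ref{ovc}.2 we have $\delta_y(\E)\geq n$ for all $y$. If $n$ is finite, let $y$ be a generic point of the support of $\M=\cH^n(\E|\fP^\circ)$. Near $y$ we have $\RG_{\overline{\{y\}}}\M=\M$. Left t-exactness then gives $\cH^n(\RG_{\overline{\{y\}}}\E)_y=\M_y\neq0$.
\end{proof}

\subsection{Independence of the frame}

\begin{thm}\label{indep}
Let $(b,a,f)\colon(Y',X',\fP')\to(Y,X,\fP)$ be a morphism of frames with $a$ and $b$ proper.
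\begin{enumerate}
\item The functor $F=f_+\colon\fC(Y',\fP')\to\fC(Y,\fP)$ is left adjoint to $G=\RG_{Y'}f^!$.
\item If $b$ is the identity, then the unit and counit are isomorphisms. If moreover $\fC$ is stable under cohomology, then $F$ and $G$ are t-exact.
\end{enumerate}
\end{thm}

\begin{proof}
1) The functor $F$ is well defined because $a$ is proper and $Y'\subset f^{-1}Y$. Since $b$ is proper, $\overline{Y'}\cap f^{-1}Y=Y'$. Hence $G\E=\RG_{\overline{Y'}}f^!\E$. As $\E'$ is supported on $\overline{Y'}$, Lemma \ref{push} gives
\[
\Hom(F\E',\E)=\Hom(\E',f^!\E)=\Hom(\E',G\E).
\]

2) a) Suppose first that $Y$ is closed in $P$, and hence in $P'$, and that $(Y^\flat)_{\mathrm{red}}$ is smooth and affine. Lift the latter to a closed immersion $u'\colon\fZ\to\fP'^\flat$. Then $u=f^\flat u'$ is a closed immersion too. Over $\W^\flat$ we have $Fu'_+\cong u_+$ and $G\cong u'_+u^!$. By (P2), $F$ and $G$ thus become t-exact quasi-inverse equivalences between the coherent complexes supported on $Y$, and they preserve supports. Over $\W$, it follows that $\cH^nF\E'$ and $\cH^n\E'$ have the same support, that $(FG\E)^\flat\cong\E^\flat$, and, by \ref{descent}.1, that $G$ is faithful.

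Since $G$ is faithful, the counit $FG\E\to\E$ is an epimorphism. In a triangulated category this gives $FG\E\cong\E\oplus\cC$, where $\cC$ is the fiber of the counit. So $\E^\flat\cong\E^\flat\oplus\cC^\flat$. But an isomorphism $\M\cong\M\oplus\M'$ of coherent modules forces $\M'=0$. Indeed, it is defined at a finite level \cite[3.6.2]{Be96a}, where the rings of sections over affine open subsets are noetherian. So $\cC=0$, and the counit is an isomorphism.

b) In general, let $y\in Y$ and let $S$ be its closure in $Y$. Choose an affine open neighborhood $\fU$ of $y$ in $\fP$ such that $S\cap U$ is closed in $U$ and $(S\cap U)^\flat_{\mathrm{red}}$ is smooth. This is possible because the residue field of $\W^\flat$ is perfect. The functor $\RG_S$ commutes with $F$ and $G$. It commutes with the counit, by naturality applied to $\RG_S\E\to\E$. Restriction to $\fU$ and $f^{-1}\fU$ also commutes with $F$, $G$ and the counit. So we may apply a) to $S\cap U$ and $f^{-1}\fU\to\fU$. With $\cC$ the fiber of the counit, this gives
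\[
\delta_y(\cC)=+\infty,\qquad \delta_y(F\E')=\delta_y(\E').
\]
By \ref{depth}, the counit is an isomorphism and $F$ is conservative. Hence the unit is an isomorphism as well. The same lemma shows that $F\E'\geq0$ if and only if $\E'\geq0$. Taking left orthogonals gives t-exactness.
\end{proof}

\subsection{The formalism}

\begin{empt}
A \emph{couple} is a pair $(Y,X)$ which extends to a frame. A morphism of couples $(b,a)$ is \emph{complete} if $a$ is proper. A \emph{realizable variety} is an $l$-scheme $Y$ which extends to a frame with $\fP$ proper. For realizable varieties we use only such frames, so that every morphism counts as complete.
\end{empt}

\begin{thm}\label{six}
Suppose that $\fC$ is also stable under duals and tensor products; for instance, let $\fC$ be the data $T$ of \ref{main}. Let $\mathbb Y$ be a couple or a realizable variety. Up to canonical equivalence, the category $\fC(\mathbb Y/\W)=\fC(Y,\fP)$ does not depend on the frame. Neither does its t-structure, when $\fC$ is stable under cohomology. For a morphism $u\colon\mathbb Y'\to\mathbb Y$, extended to a morphism of frames $(b,a,f)$, the following functors are well defined and independent of the choices:
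\begin{align*}
\DD_{\mathbb Y}&=\RG_Y\DD, & \E\,\widetilde\otimes\,\F&=\E\otimes\F[-d_P],\\
u^!&=\RG_{Y'}f^!, & u^+&=\DD_{\mathbb Y'}u^!\DD_{\mathbb Y},\\
u_+&=f_+, & u_!&=\DD_{\mathbb Y}u_+\DD_{\mathbb Y'},
\end{align*}
where $u$ is complete in the last line. In particular, taking $\W=\V$, the categories $T(Y/\V)$ carry Grothendieck's six operations over the realizable $k$-varieties.
\end{thm}

\begin{proof}
1) Two frames of a couple are dominated by $(Y,X,\fP_1\times\fP_2)$. Two frames of a variety are dominated by $(Y,\overline Y,\fP_1\times\fP_2)$. In both cases \ref{indep}.2 applies to the projections, and gives the t-exact equivalence $p_{2+}(p_{1+})^{-1}$. These equivalences compose correctly, by transitivity of pushforwards from a triple product.

2) Using graphs, we extend $u$ to a morphism of frames. Two such extensions are dominated by their product. So it suffices to check that each operation commutes with one of the equivalences $F$, $G$ of \ref{indep}.2. By transitivity, $u_+$ commutes with $F$ and $u^!$ commutes with $G$. The product $\widetilde\otimes$ commutes with $f^!$ and with $\RG_{Y'}$, hence with $G$. Finally, with the notation of \ref{indep}, the complex $\DD\E'$ is supported on $\overline{Y'}$, and $\overline{Y'}\cap f^{-1}Y=Y'$. So \ref{push} gives
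\[
\RG_Y\DD f_+\E'\cong f_+\RG_{f^{-1}Y}\DD\E'\cong f_+\RG_{Y'}\DD\E' .
\]
Thus $\DD_{\mathbb Y}$ commutes with $F$.
\end{proof}

\small
\begin{thebibliography}{Ca16b}
\bibitem[Ab14]{Ab14} T.~Abe, \emph{Explicit calculation of Frobenius isomorphisms and Poincar\'e duality in the theory of arithmetic $\D$-modules}, Rend. Semin. Mat. Univ. Padova 131 (2014), 89--150.
\bibitem[AC18]{AC18} T.~Abe and D.~Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. 140 (2018); arXiv:1303.0662.
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Be90]{Be90} P.~Berthelot, \emph{Cohomologie rigide et th\'eorie des $\D$-modules}, in $p$-adic analysis, Lecture Notes in Math. 1454, Springer, 1990.
\bibitem[Be96a]{Be96a} P.~Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).
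\bibitem[Be96b]{Be96b} P.~Berthelot, \emph{Coh\'erence diff\'erentielle des alg\`ebres de fonctions surconvergentes}, C. R. Acad. Sci. Paris 323 (1996).
\bibitem[Be00]{Be00} P.~Berthelot, \emph{$\D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. 81 (2000).
\bibitem[Be02]{Be02} P.~Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\D$-modules}, Ast\'erisque 279 (2002).
\bibitem[Ca04]{Ca04} D.~Caro, \emph{$\D$-modules arithm\'etiques surcoh\'erents. Application aux fonctions $L$}, Ann. Inst. Fourier 54 (2004), 1943--1996.
\bibitem[Ca05]{Ca05} D.~Caro, \emph{Comparaison des foncteurs duaux des isocristaux surconvergents}, Rend. Semin. Mat. Univ. Padova 114 (2005).
\bibitem[Ca07]{Ca07} D.~Caro, \emph{$F$-isocristaux surconvergents et surcoh\'erence diff\'erentielle}, Invent. Math. 170 (2007).
\bibitem[Ca16a]{Ca16a} D.~Caro, \emph{Syst\`emes inductifs coh\'erents de $\D$-modules arithm\'etiques logarithmiques, stabilit\'e par op\'erations cohomologiques}, Doc. Math. 21 (2016); arXiv:1207.0710.
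\bibitem[Ca16b]{Ca16b} D.~Caro, \emph{La surcoh\'erence entra\^ine l'holonomie}, Bull. Soc. Math. France 144 (2016); arXiv:1103.1579.
\bibitem[Ca18]{Ca18} D.~Caro, \emph{Unipotent monodromy and arithmetic $\D$-modules}, Manuscripta Math. 156 (2018); arXiv:1404.5856.
\bibitem[Ca19]{Ca19} D.~Caro, \emph{Arithmetic $\D$-modules over algebraic varieties of characteristic $p>0$}, arXiv:1909.08432.
\bibitem[Ca21]{Ca21} D.~Caro, \emph{Arithmetic $\D$-modules over Laurent series fields: absolute case}, arXiv:2103.10362.
\bibitem[Ca26]{Ca26} D.~Caro, \emph{Arithmetic $\D$-modules over Laurent series fields: the relative case}, arXiv:2608.21015.
\bibitem[CT12]{CT12} D.~Caro and N.~Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals over smooth varieties}, Ann. of Math. 176 (2012).
\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
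\bibitem[LC07]{LC07} J.~Le and X.-W.~Chen, \emph{Karoubianness of a triangulated category}, J. Algebra 310 (2007).
\bibitem[Li26]{Li26} Y.~Liu, \emph{Overholonomicity of overconvergent $F$-isocrystals over Laurent series fields}, arXiv:2611.08193.
\bibitem[Qi26]{Qi26} J.~Qin, \emph{The arithmetic de Rham stack}, arXiv:2608.20203.
\bibitem[Vi00]{Vi00} A.~Virrion, \emph{Dualit\'e locale et holonomie pour les $\D$-modules arithm\'etiques}, Bull. Soc. Math. France 128 (2000), 1--68.
\bibitem[Vi04]{Vi04} A.~Virrion, \emph{Trace et dualit\'e relative pour les $\D$-modules arithm\'etiques}, in Geometric aspects of Dwork theory, de Gruyter, 2004.
\end{thebibliography}

\end{document}
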